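\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Rectangular microwave resonators with weak magnetic anisotropy.
Absence of level repulsion in nearly rectangular parallelograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the TM modes of a rectangular resonator whose filling has a small
anisotropy $\varepsilon$. It is equivalent to an empty parallelogram, non
integrable in general, for which Brody or semi-Poisson statistics has been
predicted. We prove that these laws fail for the first $N$ levels in the range
$\varepsilon^{-2}\ln^2N\ll N\ll\varepsilon^{-4}/\ln^4N$, which lies beyond
perturbation theory. On average over the magnetic field or the side ratio,
the fraction of spacings below $s$ is at least $cs$ in each symmetry class.
For the rhombus almost all levels form doublets, and no averaging is needed.
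\end{abstract}
\maketitle

Repulsion of neighbouring levels is the usual spectral sign that a billiard
is not integrable, and flat microwave resonators allow it to be measured
\cite{stockmann}. Let $F(s)$ be the fraction of spacings smaller than $s$, in
units of the mean spacing. For the Poisson law $F(s)\sim s$ at small $s$.
For the Wigner-Dyson law and for the semi-Poisson density $4se^{-2s}$ the
function $F$ is of order $s^2$. For the Brody law with parameter $\beta>0$ it
is of order $s^{1+\beta}$. Thus each of the last three laws has $F(s)=o(s)$.

In a rectangle $Q=(0,L_1)\times(0,L_2)$ with a homogeneous anisotropic
filling the TM modes obey
\begin{equation}
Hu=-{\rm div}\,[(1+K)\nabla u]=\lambda u,\qquad u|_{\partial Q}=0,
\label{helm}
\end{equation}
where $1+K$ is the symmetric part of the permeability in the plane.
Bulgakov and Sadreev \cite{bs} observed that a linear map turns
(\ref{helm}) into the Helmholtz equation in a parallelogram. Its angle
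$\alpha$ is given by $\cos\alpha=-K_{12}/\sqrt{(1+K_{11})(1+K_{22})}$, and
it is a rhombus if $L_1=L_2$ and $K_{11}=K_{22}$. Relying on numerical work
on such billiards, they concluded that the spacings follow the Brody or
semi-Poisson law, apart from exceptional angles. We show that for small $K$
this conclusion fails up to very high levels.

The operator $H$ commutes with inversion in the centre of $Q$. We fix one of
the two parities, call it the class, and denote its levels by
$\lambda_1\le\lambda_2\le\dots$. Put $k=\sqrt N$. The counting function of
the class lies between the Dirichlet and Neumann counting functions of the
triangle cut off by a diagonal. For a triangle of area $A$ both are
$A\lambda/4\pi+O(\sqrt\lambda\ln\lambda)$, uniformly over a compact set of
shapes \cite{courant}. Hence
\begin{equation}
W\lambda_j=j+O(k\ln k)\quad(j\le3N),\qquad
W=\frac{L_1L_2}{8\pi\sqrt{\det(1+K)}} .
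\label{weyl}
\end{equation}
We write $W_0$ for the value of $W$ at $K=0$ and define
\begin{equation}
F_K(s)=N^{-1}\,\#\{j\le N:\ W(\lambda_{j+1}-\lambda_j)\le s\}.
\end{equation}
Everywhere below $N\to\infty$, the matrix $K$ depends on $N$, and
\begin{equation}
\|K\|\le\varepsilon=\varepsilon_N,\qquad
\eta=\varepsilon\,k^{1/2}\ln k\to0 .
\label{regime}
\end{equation}
The second condition means $N\ln^4N\ll\varepsilon^{-4}$. We prove two
statements.

{\bf (A)} {\it Fix $\sigma>0$. Let $K(\tau)$, $0\le\tau\le1$, be a $C^1$ path
with $\|K\|,\|dK/d\tau\|\le\varepsilon$, such that the values of
$K_{11}-K_{22}$ at its two ends differ by at least $\sigma\varepsilon$.
Assume (\ref{regime}) and $\varepsilon k/\ln k\to\infty$. Then there is
$c=c(\sigma,L_1,L_2)>0$ such that in each class}
\begin{equation}
\liminf_{N\to\infty}\int_0^1F_{K(\tau)}(s)\,d\tau\ge cs,\qquad 0<s\le1 .
\label{A}
\end{equation}

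{\bf (B)} {\it Let $L_1=L_2$ and $K_{11}=K_{22}$, and assume (\ref{regime}).
Fix $s>0$. All but $o(N)$ of the first $N$ levels of a class lie within $s$
of a level of the same class with the opposite parity under the mirror
$x_1\leftrightarrow x_2$. Consequently}
\begin{equation}
\liminf_{N\to\infty}F_K(s)\ge\tfrac12\qquad\mbox{for every }s>0 .
\label{B}
\end{equation}

Each of (\ref{A}) and (\ref{B}) excludes every limit law with $F(s)=o(s)$.
Neither follows from closeness to the levels of the rectangle. The mixed
derivative couples the sine modes $(m_1,m_2)$ and $(m_1+1,m_2+1)$ with a
matrix element of order $\varepsilon k^2$, while their energies differ by a
quantity of order $k$. So perturbation theory ends at
$N\sim\varepsilon^{-2}$.

We use instead a second, nonlinear, change of variables, after which one
cone of wave vectors is almost invariant. Choose $0<\kappa\le1$ such that
\begin{equation}
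\frac{L_2}{\kappa L_1}=\frac pq,\qquad p,q\in\mathbb N,\quad p+q\ \mbox{odd}.
\label{pq}
\end{equation}
Let $H_0=-\nabla^2$ on $Q$ and $\Lambda^2=H_0+k^2$. Let $P$ project onto the
sine modes whose wave vectors $\xi=(\pi m_1/L_1,\pi m_2/L_2)$ lie in the cone
\[
\Gamma=\{|\xi_2|<\kappa|\xi_1|\},
\]
and let $P^\perp=1-P$. Constants $C,c>0$ do not depend on $N$ or $K$. They
may depend on $L_1,L_2,\kappa$ unless the contrary is said. Both (A) and (B)
rest on the following estimate of a trace norm.

{\bf (C)} {\it Under (\ref{regime}) and (\ref{pq}) there is a unitary change
of variables $U$, commuting with inversion, with the following property. If
$\tilde H=UHU^{-1}$ and $H'=P\tilde HP+P^\perp\tilde HP^\perp$, then the
resolvents $Z=(\tilde H+k^2)^{-1}$ and $Z'=(H'+k^2)^{-1}$ satisfy}
\begin{equation}
\|Z-Z'\|_{\rm tr}\le C\eta\,k^{-2}.
\label{C}
\end{equation}

To construct $U$ we first solve $(\partial_1^2-\kappa^2\partial_2^2)\varphi=1$
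with zero boundary values, except within a distance $\delta=k^{-1/2}$ of the
corners. Let $\zeta$ be a smooth even function equal to $1$ on
$[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. For $|x|\le L_1/2$ put
\[
B(x)=\tfrac12(x|x|-L_1x),\qquad b(x)=\tfrac12x|x|\,\zeta(x/\delta),
\]
and continue both functions so that they change sign under $x\to x+L_1$.
Then $B''=1$ on $(0,L_1)$. The difference $f=B-b$ is smooth and has the form
$f=\sum_{m\ {\rm odd}}f_m\sin(m\pi x/L_1)$. With
$\chi(y_2)=1-\zeta(y_2/\delta)-\zeta((L_2-y_2)/\delta)$ we set
\begin{equation}
\varphi(y)=\sum_{m\ {\rm odd}}f_m\sin\frac{m\pi y_1}{L_1}
\left[1-\frac{\cos\big(m\pi(y_2-L_2/2)/\kappa L_1\big)}{\cos(m\pi p/2q)}\right]
+b(y_1)\chi(y_2).
\label{phi}
\end{equation}
Since $m$ and $p+q$ are odd, $mp/q$ is never an odd integer, so no
denominator vanishes. The denominators are periodic in $m$. Therefore the
series in (\ref{phi}) equals
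\begin{equation}
f(y_1)-\tfrac12\sum_\pm f^\sharp\big(y_1\pm(y_2-L_2/2)/\kappa\big),
\label{dal}
\end{equation}
where $f^\sharp$ is a finite linear combination of translates of $f$, with
coefficients and shifts independent of $\delta$. If $q=1$, then
$f^\sharp=\pm f$.

The function $\varphi$ is smooth on the closed rectangle, vanishes on its
boundary, and is even under inversion. Differentiation gives
\begin{equation}
(\partial_1^2-\kappa^2\partial_2^2)\varphi=1-e,\qquad
e=b''(y_1)\,(1-\chi(y_2))+\kappa^2b(y_1)\chi''(y_2).
\label{e}
\end{equation}
The error $e$ is supported in the four corner squares of side $\delta$, with
$|e|\le C$ and $|\nabla e|\le C/\delta$. The third and fourth derivatives of
$\varphi$ vanish outside finitely many strips of width $O(\delta)$. Hence the
derivatives of $\varphi$ up to second order are bounded, and
\begin{equation}
|\nabla^{2+j}\varphi|\le C\delta^{-j},\qquad
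\int_Q|\nabla^{2+j}\varphi|\le C\delta^{1-j},\qquad j=1,2 .
\label{der}
\end{equation}

Now put $t=K_{12}$ and change coordinates by
\begin{equation}
x=y+tX(y),\qquad X=(-\kappa^2\partial_2\varphi,\ \partial_1\varphi).
\label{map}
\end{equation}
The field $X$ is tangent to the sides, and $\|tDX\|<\frac12$ for large $N$.
So (\ref{map}) is a diffeomorphism of $Q$ onto itself, and it commutes with
inversion. Let $J=\det(1+tDX)$ and $(Uu)(y)=J^{1/2}u(x(y))$. Then
\begin{equation}
\langle\tilde Hv,v\rangle=\int_Q\overline{(\nabla v-av)}\cdot G\,(\nabla v-av),
\qquad a=\frac{\nabla J}{2J},
\label{form}
\end{equation}
with $G=(1+tDX)^{-1}(1+K)(1+tDX)^{-T}$. The part of $G$ of first order in $K$
is $K-t(DX+DX^T)$. By (\ref{e}) we obtain
\begin{equation}
G=\begin{pmatrix}1+K_{11}&0\\0&1+K_{22}\end{pmatrix}
+t\theta\begin{pmatrix}\kappa^2&0\\0&-1\end{pmatrix}
+te\begin{pmatrix}0&1\\1&0\end{pmatrix}+G_2,
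\qquad\theta=2\partial_1\partial_2\varphi,
\label{G}
\end{equation}
where $|G_2|\le C\varepsilon^2$. The mixed derivative has disappeared to
first order, except at the corners. It is replaced by a term whose symbol
$t\theta(\kappa^2\xi_1^2-\xi_2^2)$ vanishes on the boundary of $\Gamma$.

Write $\|g\|_{l,1}$ for the sum of the $L^1(Q)$ norms of the derivatives of
$g$ of order at most $l$. The bounds above give
\begin{equation}
\|e\|_{1,1}\le C\delta,\quad \|G_2\|_{1,1}\le C\varepsilon^2,\quad
\|\theta\|_{2,1}\le\frac C\delta,\quad
\|Ga\|_{1,1}\le\frac{C\varepsilon}\delta,\quad
\|a\cdot Ga\|_{1,1}\le\frac{C\varepsilon^2}{\delta^2}.
\label{norms}
\end{equation}
Pointwise they give $|G-1|\le C\varepsilon$,
$|\nabla G|+|a|\le C\varepsilon/\delta$ and
$|\nabla a|\le C\varepsilon/\delta^2$. In a rectangle the $L^2$ norms of the
second derivatives of $v\in H^2\cap H^1_0$ are bounded by $\|H_0v\|$. Since
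$\delta^{-1}\le k$, it follows that
\begin{equation}
\|(\tilde H-H_0)v\|\le C\varepsilon\|\Lambda^2v\|,\qquad
|\langle(\tilde H-H_0)v,v\rangle|\le C\varepsilon\|\Lambda v\|^2 .
\label{rel}
\end{equation}
The same bounds hold for $H'-H_0$, because $P$ commutes with $H_0$. Along a
path as in (A) they also hold for $d\tilde H/d\tau$ and $dH'/d\tau$. In
particular $\tilde H$ and $H'$ are self-adjoint on $H^2\cap H^1_0$, and
$\|\Lambda^2Z\|,\|\Lambda^2Z'\|\le2$ for large $N$. The resolvent identity
then yields
\begin{equation}
\|Z-Z'\|_{\rm tr}\le8\,\|\Lambda^{-2}P\tilde HP^\perp\Lambda^{-2}\|_{\rm tr}.
\label{res}
\end{equation}

We estimate the right side on the torus with periods $2L_1,2L_2$. Functions
$v$ are continued oddly across the sides. Each coefficient in (\ref{form}) is
continued evenly or oddly in each variable, so that the integrand is even.
Then $P$ is the restriction of the Fourier multiplier $1_\Gamma$, and it is
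enough to bound trace norms on the whole torus. For any multipliers
$M_1,M_2$ the operator $M_1gM_2$ is an integral of operators of rank one with
weight $g(y)\,dy$. Thus
\begin{equation}
\|M_1gM_2\|_{\rm tr}\le C\|g\|_{L^1}\|M_1\|_{\ell^2}\|M_2\|_{\ell^2}.
\label{rank}
\end{equation}
Take a smooth dyadic decomposition $g=\sum g_R$, $R=1,2,4,\dots$, where $g_R$
has frequencies at most $2R$. The continuation of $g$ has total variation at
most $C\|g\|_{1,1}$, the jumps across the sides being controlled by the trace
theorem. The continuation of $\theta$ is even, hence continuous, so the same
argument applies to its gradient. Consequently
\begin{equation}
\|g_R\|_{L^1}\le CR^{-1}\|g\|_{1,1},\qquad
\|\theta_R\|_{L^1}\le CR^{-2}\|\theta\|_{2,1}.
\label{dyad}
\end{equation}

Put $\ell_\pm(\xi)=\kappa\xi_1\pm\xi_2$, so that $\Gamma=\{\ell_+\ell_->0\}$.
A nonzero matrix element of $Pg_RP^\perp$ joins $\xi\in\Gamma$ to
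$\xi'\notin\Gamma$ with $|\xi-\xi'|\le2R$. One of $\ell_\pm$ vanishes on the
segment between these points. Separate the rows with $|\ell_+(\xi)|\le4R$
from the others. This splits $Pg_RP^\perp$ into two parts, and in each part
all rows and columns lie in one strip $|\ell_\pm|\le8R$. The sum over the
lattice points of such a strip obeys
\[
\sum\frac1{|\xi|^2+k^2}\le C\rho_R,\qquad
\rho_R=\begin{cases}R/k,&R\le k,\\ \ln(2R/k),&R>k.\end{cases}
\]
By (\ref{rank}) and (\ref{dyad}),
\begin{equation}
\|\Lambda^{-1}PgP^\perp\Lambda^{-1}\|_{\rm tr}
\le C\|g\|_{1,1}\sum_R\frac{\rho_R}R\le C\|g\|_{1,1}\frac{\ln k}k .
\label{gen}
\end{equation}
The term with $\theta$ is smaller. Its matrix element is
$\frac12\hat\theta(\xi-\xi')[\ell_+(\xi)\ell_-(\xi')+\ell_-(\xi)\ell_+(\xi')]$.
On either strip one factor of each product is at most $C\min(1,R/k)$ times
the corresponding value of $\Lambda$, and the other is at most $C\Lambda$.
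Hence
\begin{equation}
\|\Lambda^{-2}P(\kappa^2\partial_1\theta\partial_1-\partial_2\theta\partial_2)
P^\perp\Lambda^{-2}\|_{\rm tr}
\le C\|\theta\|_{2,1}\sum_R\frac{\rho_R\min(1,R/k)}{R^2}
\le C\|\theta\|_{2,1}\frac{\ln k}{k^2}.
\label{spec}
\end{equation}

The constant part of (\ref{G}) commutes with $P$ and contributes nothing. To
the terms with $e$, $G_2$, $Ga$ and $a\cdot Ga$ we apply (\ref{gen}), using
$\|\partial_i\Lambda^{-1}\|\le1$ and $\|\Lambda^{-1}\|\le1/k$. Together with
(\ref{norms}), (\ref{res}) and (\ref{spec}) this gives
\[
\|Z-Z'\|_{\rm tr}\le C\ln k\left[\frac{\varepsilon\delta+\varepsilon^2}k
+\frac\varepsilon{\delta k^2}+\frac{\varepsilon^2}{\delta^2k^3}\right].
\]
For $\delta=k^{-1/2}$ and $\varepsilon k^{1/2}\le1$ the bracket is at most
$C\varepsilon k^{-3/2}$. This proves (C).

From now on all operators are restricted to the class. Let $\lambda_j'$ be
the levels of $H'$. For positive compact operators with decreasingly ordered
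eigenvalues $z_j,z_j'$, Lidskii's inequality \cite{simon} states that
$\sum|z_j-z_j'|\le\|Z-Z'\|_{\rm tr}$. By (\ref{weyl}) and (\ref{rel}) we have
$\lambda_j,\lambda_j'\le Ck^2$ for $j\le3N$, and so
\begin{equation}
\sum_{j\le3N}|\lambda_j-\lambda_j'|\le C\eta N=o(N).
\label{close}
\end{equation}
It follows also that
\begin{equation}
W\lambda_j'=j+O(k\ln k),\qquad j\le2N .
\label{weyl2}
\end{equation}
Indeed, suppose that $W\lambda_j'$ deviated from $j$ by a large multiple of
$k\ln k$. By monotonicity and (\ref{weyl}), about $k$ consecutive indices
$i$ on one side of $j$ would then have $|\lambda_i-\lambda_i'|\ge k$, contrary
to (\ref{close}). For $j\le k$ a downward deviation is excluded by $H'\ge0$.

The levels of the two blocks of $H'$ can cross freely. To prove (A) we need
to know that many crossings force many small spacings, even if the crossings
gather in clusters.

{\bf (D)} {\it Consider two finite families of functions on $[0,T]$, all with
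Lipschitz constant $1$. Let $n(\tau,x,\rho)$ be the number of functions whose
value at time $\tau$ lies in $[x-\rho,x+\rho]$, and let $0<d<\rho_0\le T$.
Suppose that $\Xi$ pairs of functions, one from each family, meet. Suppose
that each pair has a meeting point $(\tau,x)$ at which
$n(\tau,x,\rho)<2\rho/d$ for $\rho_0\le\rho\le8\rho_0$. Then the number of
spacings not exceeding $8d$, integrated over time, is at least $d\,\Xi/128$.
Only spacings within $2\rho_0$ of these heights $x$ need be counted.}

To see this, fix one such point for each pair. Assign to it the largest
$\rho=2^jd<\rho_0$, $j\ge0$, with $n(\tau,x,\rho)\ge2\rho/d$. It exists
because $n(\tau,x,d)\ge2$. By maximality or by hypothesis,
$n(\tau,x,8\rho)<16\rho/d$. Surround each point by the closed square of
half-side $2\rho$. Go through the squares in order of decreasing size, and
keep a square if it is disjoint from those already kept. Every meeting point
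is then within $4\rho$, in both coordinates, of the centre $(\tau,x)$ of a kept
square with radius $\rho$. The two functions which meet there lie within
$8\rho$ of $x$ at time $\tau$. So this square accounts for at most
$\frac14(16\rho/d)^2=64\rho^2/d^2$ pairs.

On the other hand, at all times within $\rho$ of $\tau$ the interval
$[x-2\rho,x+2\rho]$ contains at least $2\rho/d$ values. It therefore contains
at least $\rho/d$ spacings, of which fewer than $\rho/2d$ exceed $8d$. These
times fill a length at least $\rho$. The square thus contributes at least
$\rho^2/2d$ to the integral. Summing over the disjoint squares proves (D).

We now count the crossings along the path of (A). Take $q=1$ and $p$ even
and large, so that $\kappa$ is small. From (\ref{phi})--(\ref{e}) with
$f^\sharp=\pm f$ we have $|\theta|\le C_0/\kappa$ and $|e|\le C_0$. Here and
below $C_0$ denotes constants independent of $\kappa$. If $v=Pv$, then
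$\|\partial_2v\|\le\kappa\|\partial_1v\|$, and (\ref{form}), (\ref{G}) give
\[
\big|\langle\tilde Hv,v\rangle-(1+K_{11})\langle H_0v,v\rangle\big|
\le\big(C_0\kappa+C\varepsilon+Ck^{-1/2}\big)\,\varepsilon\|\Lambda v\|^2 .
\]
Let $\nu_i(\tau)$ and $\nu_i^0$ be the ordered levels of $\tilde H$ and $H_0$
compressed to the range of $P$. Consider the indices with
$N/4\le W_0\nu_i^0\le N/2$. Counting lattice points in the cone shows that
there are at least $cN$ of them. We use the min-max principle and the
expansion $W=W_0[1-\frac12(K_{11}+K_{22})+O(\varepsilon^2)]$. For these
indices and large $N$ they give
\begin{equation}
\Big|W\nu_i(\tau)-W_0\nu_i^0\Big[1+\tfrac12\big(K_{11}(\tau)-K_{22}(\tau)\big)\Big]\Big|
\le C_0\kappa\varepsilon N .
\label{drift}
\end{equation}
Fix $p$ so large that $C_0\kappa\le\sigma/32$. Then $W\nu_i$ changes by at
least $\sigma\varepsilon N/16$ between $\tau=0$ and $\tau=1$.

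By (\ref{weyl2}), the number of levels of the other block below $\nu_i$ is
$W\nu_i-i+O(k\ln k)$. Since $k\ln k=o(\varepsilon N)$, this number changes by
at least $\sigma\varepsilon N/20$. By continuity $\nu_i$ meets at least that
many levels of the other block. Thus
\begin{equation}
\Xi\ge c\,\varepsilon N^2
\end{equation}
pairs meet, all at heights $x$ with $N/5\le Wx\le3N/5$.

Apply (D) to the lowest $2N$ levels of each block. By (\ref{rel}) for
$dH'/d\tau$ and the min-max principle, their Lipschitz constants in $\tau$ are
at most $T=C\varepsilon N$. We rescale the parameter to $[0,T]$ and take
$d=s/20W_0$ and $\rho_0=C_1k\ln k$. Then $d<\rho_0\le T$ for large $N$. If
$C_1$ is large, (\ref{weyl2}) gives $n(\tau,x,\rho)\le3W\rho<2\rho/d$ for
$\rho_0\le\rho\le8\rho_0$. The spacings counted in (D) have indices below
$N$. Hence
\[
\int_0^1\#\{j\le N:\lambda_{j+1}'-\lambda_j'\le8d\}\,d\tau
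\ge\frac{d\,\Xi}{128\,T}\ge csN .
\]
By (\ref{close}), uniformly in $\tau$, only $o(N)$ of these indices have
$|\lambda_j-\lambda_j'|>d$ or $|\lambda_{j+1}-\lambda_{j+1}'|>d$. For the others
$W(\lambda_{j+1}-\lambda_j)\le10Wd\le s$. This proves (A).

For the rhombus we take $\kappa=q/(q+1)$, which satisfies (\ref{pq}). We may
assume $s\le1$. Choose orthonormal eigenfunctions $u_j$ of definite mirror
parity and put $v_j=Uu_j$. The operator $Y=e^{irZ}Pe^{-irZ}-P$ has norm at
most $1$. Since $Z'$ commutes with $P$, estimate (\ref{C}) gives
$\|Y\|_{\rm tr}\le r\|[Z,P]\|_{\rm tr}\le Cr\eta k^{-2}$ for $r>0$. The square
of the Hilbert-Schmidt norm of $Y$ obeys the same bound, that is,
\[
\sum_{i,j}|\langle Pv_j,v_i\rangle|^2\,|e^{ir(z_i-z_j)}-1|^2\le Cr\eta k^{-2},
\qquad z_j=(\lambda_j+k^2)^{-1}.
\]
If $j\le N$ and $|\lambda_i-\lambda_j|>s$, then $|z_i-z_j|\ge cs/k^4$. The
mean of the last factor over $0\le r\le2k^4/cs$ is then at least $1$. Let
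$w_j$ be the spectral projection of $Pv_j$ onto the window
$[\lambda_j-s,\lambda_j+s]$ of $\tilde H$. We have shown that
\begin{equation}
\sum_{j\le N}\|Pv_j-w_j\|^2\le C\eta N/s .
\end{equation}
After discarding $o(N)$ indices we have $\|Pv_j-w_j\|=o(1)$ uniformly. The
norms of $\Lambda^2Pv_j$ and $\Lambda^2w_j$ are at most $Ck^2$. By
interpolation, $\|\Lambda(Pv_j-w_j)\|=o(k)$.

Consider the form
\[
\Theta(v)=\|\partial_1v\|^2-\|\partial_2v\|^2
=\sum_\xi(\xi_1^2-\xi_2^2)|\hat v(\xi)|^2,
\]
where $\hat v$ are the normalized sine coefficients. It vanishes on functions
of definite mirror parity. The calculation which gave (\ref{rel}) also gives
$|\Theta(Uu)-\Theta(u)|\le C\varepsilon\|\Lambda Uu\|^2$.

Call a retained index $j$ single if its window contains no level of the
opposite mirror parity. For such $j$ both $U^{-1}v_j$ and $U^{-1}w_j$ have
definite parity. Hence $\Theta(v_j)$ and $\Theta(Pv_j)$ are $o(k^2)$, and so
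is their difference $\Theta(P^\perp v_j)$. The weight $\xi_1^2-\xi_2^2$ is
positive in $\Gamma$, and outside $\Gamma$ it is at most
$(1-\kappa^2)|\xi|^2$. Since $\|\nabla v_j\|^2\le C_0k^2$ for large $N$, we
obtain
\[
\sum_\xi|\xi_1^2-\xi_2^2|\,|\hat v_j(\xi)|^2
\le2(1-\kappa^2)\|\nabla v_j\|^2+o(k^2)\le C_0(1-\kappa)k^2 .
\]
For positive $\xi_1,\xi_2$ we have $(\xi_1-\xi_2)^2\le|\xi_1^2-\xi_2^2|$. By
Chebyshev's inequality, half of the mass of $v_j$ therefore lies on the modes
with $|\xi|\le C_0k$ and $|\xi_1-\xi_2|\le C_0\sqrt{1-\kappa}\,k$. There are
at most $C_0(\sqrt{1-\kappa}\,N+k)$ such modes. The $v_j$ are orthonormal, so
by Bessel's inequality the number of single indices is at most twice as
large.

Letting $N\to\infty$ and then $q\to\infty$ proves the first part of (B).
Almost every level is thus an end of a spacing not exceeding $s$. Each
spacing has two ends and $s$ is arbitrary, so (\ref{B}) follows.

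Let us return to the ferrite. In the approximation of Ref.~\cite{bs} the
anisotropy field is strong and dispersion is neglected. The permeability is
then $1$ along the anisotropy axis and $1+h$ across it, where
\begin{equation}
h=\frac{4\pi M}{H_{\rm ext}-4\pi M},
\end{equation}
$M$ is the magnetization and $H_{\rm ext}$ is the external field. If the axis
makes an angle $\vartheta$ with a side, then
$|K_{11}-K_{22}|=h|\cos2\vartheta|$. For $\cos2\vartheta\ne0$, statement (A)
applies to any rectangle as the field sweeps $h$ over
$[\varepsilon/2,\varepsilon]$. For a square with the axis along a diagonal,
statement (B) applies at each strong field.

The vertex angle may also be kept constant along the path. For
$|\cos\alpha|\le\varepsilon/2$ take $K_{11}=\varepsilon\tau/2$, $K_{22}=0$ and
$K_{12}=-\sqrt{1+K_{11}}\cos\alpha$. Then only the side ratio varies. In this
way (A) covers pseudo integrable parallelograms, for which $\alpha/\pi$ is
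rational.

The Brody and semi-Poisson laws for rhombi and right triangles come from
numerical fits \cite{shudo,bgs}, and later computations found deviations from
the semi-Poisson law \cite{gorin,lozej}. Proved results on spacing statistics
concern mainly integrable models, such as the pair correlation of flat tori
\cite{emm}. For general domains we know of results on exceptional small gaps
\cite{boulard}, and on exceptional eigenfunctions obtained by Hassell's
method of varying a parameter \cite{hassell,lz}. Apart from the equilateral
subspectrum of the $\pi/3$ rhombus, we know of no earlier proof which bounds
a positive fraction of the spacings of a non integrable parallelogram at the
scale of the mean spacing.

Several of the ideas used here have older sources. Doublets in nearly
integrable systems are due to Shnirelman \cite{shnirelman}, and their survival
without invariant tori was found in Refs.~\cite{cs,fs}. Berry and Robnik
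\cite{br} explained the loss of repulsion by assuming that decoupled spectra
are independent. Statement (D) replaces that assumption. Estimates of the
type (\ref{gen}) are familiar from the theory of discontinuous symbols
\cite{sobolev}. The principle that a partial barrier is closed to waves when
its flux is below one Planck cell is due to MacKay and Meiss \cite{mm}, and
approximate tori near resonances were quantized in Ref.~\cite{pnz}.

For the nearly circular stadium Casati and Prosen \cite{cp} placed the
opening of such barriers at $k\sim\varepsilon^{-3/2}$, that is, at
$N\sim\varepsilon^{-3}$. The parallelogram stays decoupled beyond this
border, owing to the parity condition (\ref{pq}). Geometrically, a line of
slope $\kappa$ leaving a corner next meets a corner with the opposite angle
defect, and the two deflections cancel.

We have not proved that repulsion begins at $N\sim\varepsilon^{-4}$, nor that
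the limit law in (A) is exactly Poisson. The statistics within one mirror
parity of an exact rhombus also remains open, as does the limit $N\to\infty$
at a fixed angle. What follows from (A) and (B) is that, in the ensembles
considered, the Brody law with $\beta>0$ and the semi-Poisson law cannot be
established while
\begin{equation}
\varepsilon^{-2}\ln^2N\ll N\ll\varepsilon^{-4}/\ln^4N .
\end{equation}

\end{document}
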